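\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem*{introcor}{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Zi}{\mathbb Z}
\newcommand{\Os}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\Li}{\mathcal L}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ord}{ord}

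\title[Polarizations on Calabi--Yau pairs]{Finiteness of polarizations on Calabi--Yau pairs with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Serebrennikov proved that the ample classes of a given volume on a klt Calabi--Yau pair form finitely many orbits under automorphisms, and that this fails for log canonical pairs. We show that restriction to the non-klt subscheme accounts for the whole failure. On a Calabi--Yau pair with arbitrary singularities, the classes of ample line bundles with given volume and given restriction to this subscheme lie in finitely many orbits. The accompanying theorems on finiteness of models and on constructibility extend in the same way. For smooth varieties we also bound the number of orbits uniformly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns polarizations of Calabi--Yau pairs over $\C$. By a \emph{Calabi--Yau pair} we mean a normal projective variety $X$ with an effective $\Q$-divisor $B$ such that $K_X+B\sim_\Q0$. We put no condition on the singularities, and the coefficients of $B$ may exceed $1$. The \emph{non-klt subscheme} $Z\subset X$ is defined by the multiplier ideal $\mathcal J(X,B)$. It is empty exactly when $(X,B)$ is klt. We write $d=\dim X$ and $\NS(X)=\Pic(X)/\!\equiv$.

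For klt pairs, the Kawamata--Morrison--Totaro cone conjecture predicts that the ample classes of a given volume form finitely many orbits under $\Aut(X,B)$. Serebrennikov proved this in all dimensions, together with a finiteness theorem for birational models and a constructibility theorem \cite[Theorems A--C and Section 5]{Ser26a}. He also showed that all three statements fail for log canonical surface pairs. Our first result isolates the cause of this failure, in every dimension and for all singularities.

\begin{introthm}[Finiteness of ample orbits]\label{A}
Let $(X,B)$ be a Calabi--Yau pair with non-klt subscheme $Z$. Fix $N\in\Zi_{>0}$ and a line bundle $M$ on $Z$. Then the set
\[
\{[A]\in\NS(X):\ A\text{ is ample},\ A^d\le N,\ A|_Z\cong M\}
\]
meets only finitely many orbits of $\Aut(X,B)$.
\end{introthm}

Let $P(X,B)$ be the quotient of $\Pic(Z)$ by the restrictions of numerically trivial line bundles on $X$. Restriction defines an equivariant homomorphism $\NS(X)\to P(X,B)$.

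\begin{introcor}
The ample classes of volume $N$ form finitely many $\Aut(X,B)$-orbits if and only if their images in $P(X,B)$ do. In particular, they form finitely many orbits whenever $(X,B)$ is klt outside a finite set.
\end{introcor}

For $Z=\varnothing$, Theorem~\ref{A} is the theorem of \cite{Ser26a}. Earlier cases include abelian varieties \cite{NN81}, K3 surfaces \cite{Ste85}, Calabi--Yau threefolds \cite{Sze99}, klt surface pairs \cite{Tot10} and hyperk\"ahler manifolds \cite{Huy18}. The sequel \cite{Ser26b} extends it to big and nef or big and movable classes, and to good klt minimal models. F.~Xu \cite{Xu26} proves the cone conjecture for rationally connected klt Calabi--Yau pairs, assuming the existence of good minimal models. All these results require klt singularities. Beyond the klt case, the closest work concerns Looijenga pairs \cite{GHK15,Li25}. Their period point is given by restricting line bundles to the boundary, which suggested the form of Theorem~\ref{A}.

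We deduce Theorem~\ref{A} from a statement about birational models. A \emph{model} of $(X,B)$ is a Calabi--Yau pair $(X',B')$ with a crepant birational map $\varphi\colon X\dashrightarrow X'$ that takes a neighbourhood of $Z$ isomorphically onto a neighbourhood of the non-klt locus of $(X',B')$. The non-klt subscheme of a model is thus identified with $Z$. An \emph{$M$-framed model} is a model with an ample line bundle $A'$ such that $A'|_Z\cong M$. Two polarized pairs are \emph{equivalent} if some isomorphism of the pairs makes the polarizations numerically equivalent.

\begin{introthm}[Finiteness of models]\label{B}
Let $(X,B)$, $M$ and $N$ be as in Theorem~\ref{A}. Up to equivalence, there are only finitely many $M$-framed models $(X',B';A')$ with $(A')^d\le N$.
\end{introthm}

\begin{introthm}[Constructibility]\label{Cc}
Let $(X,B)$ and $M$ be as above. Let $(\X/S,\B)$ be an elementary family with a relatively ample line bundle $\A$. The following subsets of $S(\C)$ are constructible:
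\begin{enumerate}
\item the set of $s$ such that $(\X_s,\B_s;\A_s)$ is equivalent to an $M$-framed model;
\item the set of $s$ admitting an isomorphism $\varphi\colon(X,B)\to(\X_s,\B_s)$ such that $\varphi^*\A_s|_Z$ and $M$ have the same class in $P(X,B)$.
\end{enumerate}
\end{introthm}

The conditions along $Z$ are vacuous for klt pairs. Section~\ref{examples} shows that they are needed in the stated form. One cannot replace $A|_Z\cong M$ by numerical equivalence, or $Z$ by $Z_{\rm red}$. Nor is it enough for $\varphi$ to induce an isomorphism of the non-klt subschemes alone.

Our last result strengthens the conclusion in the smooth case. For a smooth projective $X$, let $T_\Q$ be the unique Hodge substructure of $H^2(X,\Q)$ complementary to $\NS(X)_\Q$. Put $\Lambda_X=H^2(X,\Zi)/\text{torsion}$, and let $\delta(X)$ be the index of $(\Lambda_X\cap\NS(X)_\Q)\oplus(\Lambda_X\cap T_\Q)$ in $\Lambda_X$.

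\begin{introthm}[Uniformity]\label{Dd}
For all $d,N,\delta$ there is a constant $C$ with the following property. On every smooth projective $d$-fold $X$ with $K_X\sim_\Q0$ and $\delta(X)\le\delta$, the ample classes of volume at most $N$ form at most $C$ orbits under $\Aut(X)$.
\end{introthm}

If $H^2(X,\Os_X)=0$, then $\delta(X)=1$, so the bound depends only on $d$ and $N$. In general the dependence on $\delta$ is necessary (Example~\ref{exdelta}).

We do not prove the cone conjecture: the bound on the volume remains a hypothesis throughout. We also do not treat positive Kodaira dimension.

The proof of Theorem~\ref{B} follows the plan of \cite{Ser26a}. One shows that the volume form has constant periods in a suitable family, and deduces that the family is isotrivial. Each half meets a new obstacle when $Z\ne\varnothing$. First, the Hodge structure generated by the volume form is mixed, and the cup product no longer polarizes it. We show that its Hodge norms are controlled by $A|_Z$ (Proposition~\ref{norms}). Second, constant periods do not imply isotriviality when the form has poles of higher order, as the Painlev\'e equations illustrate. We therefore trivialize the family along a thickening of the polar divisor before lifting vector fields in the manner of Kawamata \cite{Kaw85} and Ambro \cite{Amb05}.

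\section{Preliminaries}

\subsection{Notation and conventions}
We use the terminology of \cite{KM98} for pairs and of \cite{PS08} for mixed Hodge structures. Integral cohomology is taken modulo torsion. A regular function $g$ belongs to $\mathcal J(X,B)$ if and only if
\[
\ord_E(g)+a(E;X,B)+1>0
\]
for every prime divisor $E$ over its domain.

As in \cite{Ser26a}, an \emph{elementary family} $(\X/S,\B)$ is a flat morphism to a smooth variety with normal integral fibers, together with a divisor $\B$ whose components are flat over $S$ and restrict to distinct prime divisors on every fiber. All our elementary families are projective.

\subsection{Bounded families}
Fix a Calabi--Yau pair $(X,B)$ and a line bundle $M$ on $Z$.

\begin{lemma}\label{kltmod}
There are a klt pair $(X^\flat,\Delta)$ and a projective birational morphism $\mu\colon X^\flat\to X$, which is an isomorphism over $X\smallsetminus Z$, such that
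\[
K_{X^\flat}+\Delta+F=\mu^*(K_X+B).
\]
Here $F$ is an effective $\Q$-Cartier divisor supported over $Z$, and $-F$ is $\mu$-ample.
\end{lemma}

\begin{proof}
Let $(X_1,B_1)\to(X,B)$ be a crepant log resolution. Choose a small rational $\epsilon>0$ such that no coefficient of $B_1$ lies in $[1-\epsilon,1)$. Give each exceptional divisor the coefficient $1-\epsilon$, and give the strict transform of a component of $B$ of coefficient $b$ the coefficient $\min(b,1-\epsilon)$. This defines a klt pair $(X_1,\Delta_1)$. Let $(X^\flat,\Delta)$ be its log canonical model over $X$ \cite[Theorem 1.2]{BCHM10}.

Over $X\smallsetminus Z$ the divisor $\Delta_1-B_1$ is effective and exceptional, so there $\mu$ is an isomorphism and $F=0$. By construction $-F$ is $\mu$-ample and $\mu_*F\ge0$. The negativity lemma gives $F\ge0$.
\end{proof}

\begin{proposition}\label{bounded}
There is $k>0$ such that $kA'$ is very ample for every $M$-framed model $(X',B';A')$. The triples $(X',B';kA')$ with $(A')^d\le N$ occur as fibers of finitely many polarized elementary families.
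\end{proposition}

\begin{proof}
We may assume that $M$ is ample. Nadel vanishing \cite[Theorem 9.4.17]{Laz04} gives $H^i(X',\mathcal J(X',B')\otimes\Os(jA'))=0$ for $i,j>0$. Hence there is $j_0$, depending only on $(Z,M)$, such that for $j\ge j_0$ the bundle $jA'$ has no higher cohomology and no base point on $Z$.

Since $X'$ agrees with $X$ near $Z$, the modification of Lemma~\ref{kltmod} can be glued into $X'$. We keep the notation $\mu\colon X^\flat\to X'$. Then $K_{X^\flat}+\Delta\equiv-F$, and $lF$ is Cartier for an integer $l>0$ independent of the model. Put
\[
G=(2d+1)\mu^*A'-F .
\]
A $(K_{X^\flat}+\Delta)$-negative extremal ray is not contracted by $\mu$, and it has length at most $2d$. So $G$ is nef by the cone theorem. Moreover,
\[
lG-(K_{X^\flat}+\Delta)\equiv(l-1)G+(2d+1)\mu^*A'
\]
is nef and big. By \cite[Theorem 1.1]{Kol93}, the system $|clG|$ is free for some $c=c(d)$. As $F$ is effective and supported over $Z$, the system $|cl(2d+1)A'|$ has no base point outside $Z$.

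Thus $k_0A'$ is free for a fixed $k_0\ge j_0$. The bundle $(d+1)k_0A'$ is $0$-regular with respect to $k_0A'$. Therefore $kA'$ is very ample for $k=(d+2)k_0$ \cite[Example 1.8.22]{Laz04}.

Adjunction on a general curve section gives
\[
B'\cdot(kA')^{d-1}=-K_{X'}\cdot(kA')^{d-1}\le(d-1)k^dN+2 .
\]
A component of $B'$ either comes from $B$, or is one of the finitely many exceptional divisors of negative discrepancy over the klt pair $(X\smallsetminus Z,B)$ \cite[Proposition 2.36]{KM98}. So the coefficients of $B'$ lie in a finite set, and $B'_{\rm red}$ has bounded degree. The last assertion now follows from the usual Hilbert scheme argument \cite[Section 2.2]{Ser26a}.
\end{proof}

\subsection{Cyclic covers and canonical resolutions}
We use canonical resolution of singularities \cite{BM97}, \cite[Theorems 3.35 and 3.36]{Kol07}. To a normal variety $V$ of characteristic zero with a proper closed subset $V_0$, it assigns a resolution on which the preimage of $V_0$ is a simple normal crossing (snc) divisor. We need three properties.
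\begin{enumerate}
\item[(R1)] It is a composite of blow-ups with centers over $\operatorname{Sing}V\cup V_0$. In particular, there is an exceptional divisor $E$ with $-E$ relatively ample.
\item[(R2)] It commutes with open immersions.
\item[(R3)] In a family over a variety $S$, the canonical resolution of the generic fiber extends over a dense open subset of $S$ to a simultaneous resolution. Its closed fibers are the canonical resolutions of the fibers.
\end{enumerate}
For (R3) see \cite{ENV03}. It holds because, on the generic fiber, the algorithm performs finitely many operations on ideals (derivatives, sums, products, restrictions to smooth hypersurfaces, blow-ups), and each commutes with passage to a general closed fiber.

\begin{construction}\label{cover}
Let $m>0$ be minimal with $m(K_X+B)\sim0$, and let $\theta$ be a rational $m$-canonical form with divisor $-mB$. Extracting an $m$-th root $\Omega$ of $\theta$ gives a normal cyclic cover $\widetilde X\to X$. It is irreducible by minimality of $m$. Let $Y$ be the canonical resolution of $\widetilde X$ and the preimage of $Z$. Write $\pi\colon Y\to X$ for the projection and $D=\pi^{-1}(Z)_{\rm red}$.

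A crepant birational map preserves $\theta$ up to a scalar. By (R2), the map from $X$ to any model lifts to a birational map of these resolutions which is an isomorphism between neighbourhoods of the divisors $D$.
\end{construction}

\begin{lemma}\label{RtoZ}
The form $\Omega$ is regular on $Y\smallsetminus D$. Let $R$ be the smallest divisor with $R\ge D$ and $\Omega\in H^0(Y,\omega_Y(R))$. Then $\pi$ maps the scheme $R$ into the scheme $Z$.
\end{lemma}

\begin{proof}
Let $E'\subset Y$ be a prime divisor, and write the restriction of $\ord_{E'}$ to $\C(X)$ as $e\cdot\ord_E$. By the ramification formula,
\begin{equation}\label{ram}
\ord_{E'}(\Omega)+1=e\,\bigl(a(E;X,B)+1\bigr).
\end{equation}
This proves the first claim. It also shows that $g\Omega$ is regular for every local section $g$ of $\mathcal J(X,B)$. Such a $g$ vanishes on $D$ as well, so $\mathcal J(X,B)\cdot\Os_Y\subset\Os_Y(-R)$.
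\end{proof}

\section{Period maps}

\subsection{Mixed Hodge theory of a rational volume form}
In this section $Y$ is any smooth projective $d$-fold, $D\subset Y$ is an snc divisor, and $\Omega\ne0$ is a rational $d$-form which is regular on $U=Y\smallsetminus D$. Define $R$ as in Lemma~\ref{RtoZ}.

Let $H_\Q\subset H^d(U,\Q)$ be the smallest mixed Hodge substructure whose complexification contains $[\Omega]$, and let $H$ be its lattice of integral classes. By minimality, a morphism of rational mixed Hodge structures that kills $[\Omega]$ kills $H$.

Let $D^{(j)}$ be the disjoint union of the $j$-fold intersections of components of $D$, with $D^{(0)}=Y$. Recall that the kernel of $H^i(Y)\to H^i(U)$ is the image of the Gysin map $\gamma_Y\colon H^{i-2}(D^{(1)})\to H^i(Y)$.

\begin{lemma}\label{cup}
Let $\alpha\in H^d(Y,\C)$ satisfy $\alpha|_U\in H_\C$, and let $L$ be a line bundle on $Y$.
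\begin{enumerate}
\item The class $c_1(L)\cup\alpha$ lies in the image of $\gamma_Y$.
\item If $L|_R$ is trivial, then $c_1(L)\cup\alpha=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The product of a $(1,1)$-form with $\Omega$ vanishes on $U$. So cup product with $c_1(L)$, a morphism $H^d(U)\to H^{d+2}(U)(1)$, kills $[\Omega]$ and hence $H$.

(2) We work in the analytic topology. Let $\jmath\colon U\to Y$ be the inclusion, and put $\mathcal K=\ker(\Os_Y^\times\to\Os_R^\times)$. There is an exponential sequence
\[
0\to\jmath_!\Zi\to\Os_Y(-R)\to\mathcal K\to0 .
\]
A trivialization of $L|_R$ lifts $L$ to $H^1(Y,\mathcal K)$. Its coboundary $c\in H^2_c(U,\Zi)$ maps to $c_1(L)$ in $H^2(Y)$, and to zero in $H^2(Y,\Os_Y(-R))$.

The complex $\Omega_Y^\bullet(\log D)(-D)$ resolves $\jmath_!\C$ and computes the Hodge filtration of $H_c^*(U)$. Since $c$ maps to zero in $H^2(Y,\Os_Y(-D))$, it lies in $F^1$. The weights of $H^2_c(U)$ are at most $2$, so $c$ is a Hodge class. Hence cup product with $c$ is a morphism of mixed Hodge structures $H^d(U)\to H_c^{d+2}(U)(1)$.

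Now consider the composite
\[
\jmath_!\C\to\Os_Y(-R)\xrightarrow{\ \Omega\ }\omega_Y\to\Omega_Y^\bullet(\log D)(-D)[d]\simeq\jmath_!\C[d].
\]
Its restriction to $U$ is the class $[\Omega]$. As $\jmath_!$ is fully faithful, the composite induces cup product with $[\Omega]$ on $H_c^*(U)$. This product therefore factors through $H^*(Y,\Os_Y(-R))$, and $c\cup[\Omega]=0$. It follows that $c\cup\alpha|_U=0$. The image of this class in $H^{d+2}(Y)$ is $c_1(L)\cup\alpha$.
\end{proof}

An ample line bundle $L$ on a smooth projective variety gives a norm on its cohomology: the $L^2$-norm of harmonic forms for a K\"ahler form in $c_1(L)$. This norm depends only on $c_1(L)$. It is the Hodge norm of a rational polarization, and that polarization is flat in polarized families. Let $\mathsf C$ denote the Weil operator.

\begin{lemma}\label{HR}
Let $L$ be ample on $Y$. For $\alpha\in H^d(Y,\C)$ put $h(\alpha)=\int_Y\alpha\cup\mathsf C\bar\alpha$. Then
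\[
\|\alpha\|^2\le|h(\alpha)|+\|c_1(L)\cup\alpha\|^2 .
\]
\end{lemma}

\begin{proof}
Write $\alpha=\alpha_0+\alpha_1$ with $\alpha_0$ primitive and $\alpha_1\in c_1(L)\cup H^{d-2}(Y)$. This decomposition is orthogonal for the norm and for $h$. We have $|h(\alpha_0)|=\|\alpha_0\|^2$ and $|h(\alpha_1)|\le\|\alpha_1\|^2$. Therefore $\|\alpha\|^2\le|h(\alpha)|+2\|\alpha_1\|^2$.

On the summand $c_1(L)^r\cup H^{d-2r}_{\rm prim}$, the Lefschetz operator multiplies squared norms by $r(r+1)$. The images of different summands are orthogonal. Hence $2\|\alpha_1\|^2\le\|c_1(L)\cup\alpha\|^2$.
\end{proof}

Let $f\colon\Y\to S$ be a smooth projective family of $d$-folds over a smooth variety. Let $\D$ be a relative snc divisor and $\Li$ a relatively ample line bundle. The groups $\V_s=H^d(\Y_s\smallsetminus\D_s,\Zi)$ form an admissible variation of mixed Hodge structure $\V$. The graded piece $\Gr^W_{d+j}\V_s$ is a subquotient of $H^{d-j}(\D_s^{(j)})(-j)$. We give it the polarization and norm induced by $\Li_s$. The next proposition is the key estimate.

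\begin{proposition}[Boundedness of periods]\label{norms}
Let $L$ be a line bundle on $Y$, and let $\Sigma\subset S(\C)$. Suppose that for each $s\in\Sigma$ we are given a birational map $\varphi_s\colon Y\dashrightarrow\Y_s$ such that
\begin{itemize}
\item $\varphi_s$ is an isomorphism between neighbourhoods of $D$ and $\D_s$, taking $D$ to $\D_s$;
\item $\varphi_s^*\Li_s|_R\cong L|_R$.
\end{itemize}
Then there are morphisms of integral mixed Hodge structures $\psi_s\colon H\to\V_s$ with $\psi_s[\Omega]=[\varphi_{s*}\Omega]$, such that the norms of $\Gr^W\psi_s$ are bounded independently of $s\in\Sigma$.
\end{proposition}

\begin{proof}
Resolve $\varphi_s$ by morphisms $p\colon Y'\to Y$ and $q\colon Y'\to\Y_s$ which are isomorphisms over neighbourhoods of $D$ and $\D_s$. We identify $D$, $\D_s$ and $p^{-1}(D)=q^{-1}(\D_s)$. Both morphisms remain proper after removing these divisors, so we can put $\psi_s=q_*p^*|_H$. Then $\psi_s[\Omega]=[\varphi_{s*}\Omega]$. The morphism $q^*\psi_s-p^*$ kills $[\Omega]$, so
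\begin{equation}\label{pq}
q^*\psi_s=p^*\quad\text{on }H .
\end{equation}
Fix $v\in W_{d+j}H_\C$. It suffices to bound the norm of the image of $\psi_s(v)$ in $\Gr^W_{d+j}\V_s$.

Suppose $j\ge1$. For each of $Y$, $Y'$ and $\Y_s$, the residue embeds $\Gr^W_{d+j}$ into the cokernel of
\[
H^{d-j-2}(D^{(j+1)})\to H^{d-j}(D^{(j)}),
\]
and $p^*$ and $q^*$ induce the identity on this cokernel. By \eqref{pq}, a single class in $H^{d-j}(D^{(j)})$ represents all the $\psi_s(v)$. Its norm depends only on $\Li_s|_D\cong L|_D$.

Suppose $j=0$. Choose $\alpha\in H^d(Y,\C)$ with $\alpha|_U=v$. By Lemma~\ref{cup}(1), we have $c_1(L)\cup\alpha=\gamma_Y(\beta)$ for some $\beta\in H^d(D^{(1)},\C)$. Both $\alpha$ and $\beta$ are independent of $s$.

The class $\alpha_s=q_*p^*\alpha\in H^d(\Y_s,\C)$ lifts $\psi_s(v)$. By \eqref{pq}, the difference $p^*\alpha-q^*\alpha_s$ vanishes on $Y'\smallsetminus D$. It therefore lies in the image of $\gamma_{Y'}=q^*\gamma_{\Y_s}$. It is also killed by $q_*$, and $q_*q^*=\mathrm{id}$. Thus
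\[
p^*\alpha=q^*\alpha_s,\qquad\text{and so}\qquad h(\alpha_s)=h(\alpha).
\]

The line bundle $q^*\Li_s\otimes p^*L^{-1}$ is trivial on $R$, and $p^*H$ lies in the substructure generated by $[p^*\Omega]$. Applying Lemma~\ref{cup}(2) on $Y'$, we obtain
\[
q^*\bigl(c_1(\Li_s)\cup\alpha_s\bigr)=p^*\bigl(c_1(L)\cup\alpha\bigr)=\gamma_{Y'}(\beta)=q^*\gamma_{\Y_s}(\beta).
\]
Hence $c_1(\Li_s)\cup\alpha_s=\gamma_{\Y_s}(\beta)$, and Lemma~\ref{HR} gives
\[
\|\alpha_s\|^2\le|h(\alpha)|+\|\gamma_{\Y_s}\|^2\,\|\beta\|^2 .
\]
The norm of $\beta$ depends only on $L|_D$. The maps $\gamma_{\Y_s}$ form a morphism of polarized variations of Hodge structure on $S$. Its adjoint is then flat too, so $\|\gamma_{\Y_s}\|$ is constant.
\end{proof}

We combine this estimate with the following theorem of Brosnan, Pearlstein and Schnell \cite{BPS10}. Its pure case is due to Cattani, Deligne and Kaplan \cite{CDK95}.

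\begin{theorem}\label{BPS}
Let $\mathcal W$ be an admissible graded-polarized variation of integral mixed Hodge structure on a smooth quasi-projective variety $S$, and fix $K>0$. Consider the pairs $(s,w)$ where $w\in F^0\cap W_0\mathcal W_s$ is integral and its image in $\Gr^W_0\mathcal W_s$ has norm at most $K$. These pairs form a scheme finite over $S$.
\end{theorem}

\subsection{Lifting vector fields}
Choose $r\ge1$ with $R\le rD$. Let $T$ be the scheme $2rD$, and put $I=\Os_Y(-D)$. The sheaf of polar parts
\[
\omega_Y(rD)/\omega_Y=\mathcal Hom\bigl(I^r/I^{2r},\ \Omega^d_T\otimes\Os_Y/I^r\bigr)
\]
is determined functorially by $T$. The same holds in families.

Suppose we are given an $S$-isomorphism $T\times S\cong2r\D$ and a nonzero form $\Omega_\Y\in H^0(\Y,\omega_{\Y/S}(r\D))$. The polar part of $\Omega_\Y$ is then a regular map $S\to H^0(\omega_Y(rD)/\omega_Y)$.

\begin{proposition}\label{lift}
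Assume that $S$ is affine, that the polar part of $\Omega_\Y$ is constant, and that the section $[\Omega_\Y]$ of $\V\otimes\Os_S$ is flat. Then every vector field $\partial$ on $S$ lifts to a rational vector field $v$ on $\Y$ which locally has the form $v'-w$, where
\begin{itemize}
\item $v'$ is regular and tangent to $\D$;
\item $w$ is a vertical rational vector field with $\iota_w\Omega_\Y\in\Omega^{d-1}_{\Y/S}(\log\D)$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $f$ is smooth, on an affine open cover of $\Y$ we can choose lifts $v_i$ of $\partial$ that induce the product vector field on $T\times S$. They are tangent to $\D$. The differences $v_i-v_j$ vanish on $2r\D$, so the relative forms $\eta_{ij}=\iota_{v_i-v_j}\Omega_\Y$ are regular. The Lie derivatives $\mathrm{Lie}_{v_i}\Omega_\Y$ are regular because the polar part is constant.

By \cite{KO68}, the \v Cech cocycle $(\mathrm{Lie}_{v_i}\Omega_\Y,\pm\eta_{ij})$ represents $\nabla_\partial[\Omega_\Y]$, which is zero. We have just seen that this cocycle lies in $\Omega^{\ge d-1}_{\Y/S}(\log\D)$. The logarithmic Hodge--de Rham spectral sequence degenerates \cite{Del71} and $S$ is affine. Hence the class of $(\eta_{ij})$ in $H^1(\Y,\Omega^{d-1}_{\Y/S}(\log\D))$ vanishes.

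Write $\eta_{ij}=\eta_i-\eta_j$ with $\eta_i$ logarithmic, and define $w_i$ by $\iota_{w_i}\Omega_\Y=\eta_i$. The fields $v_i-w_i$ glue.
\end{proof}

\section{Main results}

\begin{proof}[Proof of Theorem~\ref{B}]
We replace the polarizations and $M$ by their $k$-th powers, with $k$ as in Proposition~\ref{bounded}. It then suffices to treat one elementary family $(\X/S,\B)$ with a relatively ample line bundle $\A$. We are given a set $\Sigma\subset S(\C)$ and maps $\varphi_s\colon X\dashrightarrow\X_s$ that make the fibers over $\Sigma$ into $M$-framed models.

By Noetherian induction we may assume that $\Sigma$ is dense, and it is enough to show that all fibers over a dense open subset are equivalent. For this purpose we may shrink $S$, and we may replace $\Sigma$ by a dense subset. We may also make the following base change.
\begin{enumerate}
\item[$(*)$] Suppose each $s\in\Sigma$ is lifted to a point of an $S$-scheme of finite type. Take a component of the closure of the lifts that dominates $S$. Replace $S$ by a smooth affine open subset of it, and $\Sigma$ by the lifts lying there.
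\end{enumerate}

\textbf{Step 1.} We carry out Construction~\ref{cover} in the family. After shrinking $S$, the sheaf $\Os_\X(m(K_{\X/S}+\B))$ is flat, it restricts to the corresponding reflexive sheaf on each fiber, and its direct image commutes with base change. It is trivial on the fibers over $\Sigma$. After shrinking again, it is therefore generated by a single relative $m$-canonical form.

Take the root cover of this form and apply (R3). We obtain $\pi\colon\Y\to\X$, a relative snc divisor $\D$ and a relative $d$-form $\Omega_\Y$. Their fibers are those given by Construction~\ref{cover}, and $\C(\Y)/\C(\X)$ is cyclic. Each $\varphi_s$ lifts to a birational map $Y\dashrightarrow\Y_s$, again denoted $\varphi_s$, which identifies neighbourhoods of $D$ and $\D_s$. Moreover, $\varphi_{s*}\Omega=\lambda_s\Omega_{\Y,s}$ with $\lambda_s\in\C^\times$.

\textbf{Step 2.} We make a polarization of $\Y$ constant along $R$. By (R1), there are $a>0$ and a $\pi$-exceptional divisor $\mathcal E$ such that $\Li=\pi^*\A^{\otimes a}(-\mathcal E)$ is relatively ample. After shrinking, the divisors $\mathcal E_s$ are exceptional and have bounded coefficients. Since $Y$ has only finitely many $\pi$-exceptional prime divisors, there are finitely many possibilities for the germ of $\varphi_s^*\mathcal E_s$ along $D$. Passing to a dense subset of $\Sigma$, we may assume that this germ is fixed.

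By Lemma~\ref{RtoZ}, the restriction of $\varphi_s^*\pi^*\A_s$ to $R$ is the pullback of $M$. Hence $\varphi_s^*\Li_s|_R$ is independent of $s\in\Sigma$ up to isomorphism. Replace $(X,B)$ by the model $(\X_o,\B_o)$ for one $o\in\Sigma$, and put $L=\Li_o$. The hypotheses of Proposition~\ref{norms} now hold.

\textbf{Step 3.} We make the polar part constant. Each $\varphi_s$ restricts to an isomorphism $\tau_s\colon T\to2r\D_s$, and $\tau_s^*\Li_s\equiv L|_T$. The graphs of the $\tau_s$ therefore have the same Hilbert polynomial. So the pairs $(\tau_s,\lambda_s)$ lie in a subscheme of finite type of
\[
\operatorname{Isom}_S(T\times S,\,2r\D)\times\mathbb G_m .
\]
Apply $(*)$, and multiply $\Omega_\Y$ by the coordinate of $\mathbb G_m$. We obtain an isomorphism $T\times S\cong2r\D$ that induces $\tau_s$ for $s\in\Sigma$, and now $\Omega_{\Y,s}=\varphi_{s*}\Omega$. The polar part of $\Omega_\Y$ is constant on $\Sigma$, hence on $S$.

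\textbf{Step 4.} We show that $[\Omega_\Y]$ is flat. Choose a graded polarization on $H$. The morphisms $\psi_s$ of Proposition~\ref{norms} are integral Hodge classes of $\mathcal Hom(H,\V)$ whose images in $\Gr^W_0$ have bounded norm. By Theorem~\ref{BPS}, they are points of a scheme finite over $S$.

After applying $(*)$, there is a flat section $\psi$ of $\mathcal Hom(H,\V)$ with value $\psi_s$ at each $s\in\Sigma$. The flat section $\psi[\Omega]$ of $\V\otimes\Os_S$ is algebraic, because the Gauss--Manin connection has regular singularities \cite{Del70}. It agrees with the algebraic section $[\Omega_\Y]$ on the dense set $\Sigma$. Hence the two sections are equal.

\textbf{Step 5.} We trivialize the family. Let $\partial$ be a vector field on $S$, and let $v$ be the lift given by Proposition~\ref{lift}. The average of $v$ over the Galois group of $\C(\Y)/\C(\X)$ is a rational vector field $\bar v$ on $\X$ lifting $\partial$. We claim that $\bar v$ is regular and tangent to $\B$.

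Let $Q\subset\X$ be a prime divisor with coefficient $b\ge0$ in $\B$. Let $Q'\subset\Y$ be any prime divisor dominating $Q$, with ramification index $e$. Note that $Q'\subset\D$ if and only if $b\ge1$. Write $v=v'-w$ near the generic point of $Q'$, as in Proposition~\ref{lift}.

If $b=0$, then $e=1$ and $\Omega_\Y$ is a generator along $Q'$. So $v$ is regular along every such $Q'$, and $\bar v$ is regular along $Q$.

If $b>0$, choose local coordinates $z_1,\dots,z_d,t_1,t_2,\dots$ at a general point of $Q$, with $Q=\{z_1=0\}$ and with the $t_i$ coming from $S$. The fields
\[
z_1\partial_{z_1},\ \partial_{z_2},\ \dots,\ \partial_{z_d},\ \partial_{t_1},\ \partial_{t_2},\ \dots
\]
form a basis of the logarithmic vector fields along both $Q$ and $Q'$. Normalize the valuation of $Q'$ by $\ord z_1=1$. By \eqref{ram}, the coefficient of $\Omega_\Y$ with respect to $\frac{dz_1}{z_1}\wedge dz_2\wedge\dots\wedge dz_d$ has order $1-b$. In the basis above we obtain the following estimates.
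\begin{itemize}
\item The coefficients of $w$ have order at least $b-1>-1$.
\item If $b\ge1$, the coefficients of $v'$ have order at least $0$.
\item If $b<1$, they have order at least $-1/e$. Here $e\ge2$, because $eb$ is an integer.
\end{itemize}
Thus the coefficients of $\bar v$ are rational functions on $\X$ of order greater than $-1$ along $Q$. They are therefore regular along $Q$. Since $\X$ is normal, the claim follows.

As $\X\to S$ is proper, the local analytic flow of $\bar v$ identifies the fibers along the flow of $\partial$. It preserves $\B$. Being an isotopy, it also preserves the classes $c_1(\A_s)$. These identifications are algebraic by GAGA. The fields $\partial$ span the tangent bundle of the connected manifold $S$, so all fibers are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A} and the Corollary]
Apply Theorem~\ref{B} to the models with $X'=X$ and $\varphi=\mathrm{id}$. Two of them are equivalent exactly when their classes lie in the same $\Aut(X,B)$-orbit. This proves Theorem~\ref{A}.

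Suppose an ample class maps into the orbit of $[M]\in P(X,B)$. After applying an automorphism, we can represent it by a line bundle $A$ with $A|_Z\cong M$. So the map from orbits of ample classes of volume $N$ to orbits in $P(X,B)$ has finite fibers. Finally, $\Pic(Z)=0$ when $Z$ is finite.
\end{proof}

\section{Applications}

\subsection{Constructibility}

\begin{proof}[Proof of Theorem~\ref{Cc}]
The volume of $\A_s$ is constant, and membership in either set depends only on the equivalence class of the fiber. By Theorem~\ref{B}, each set is a finite union of loci on which the fiber is equivalent to a fixed polarized pair. The graphs of the isomorphisms realizing such an equivalence have a fixed Hilbert polynomial, so they form an $S$-scheme of finite type. Its image is constructible by Chevalley's theorem.
\end{proof}

\subsection{Uniformity}
The use of integral multiples of Hodge projectors below is borrowed from \cite[Section 4.1]{Ser26a}.

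\begin{proof}[Proof of Theorem~\ref{Dd}]
Suppose that the number of orbits tends to infinity along a sequence $X_i$. By Theorem~\ref{A}, we may assume that the $X_i$ are pairwise non-isomorphic. By Matsusaka's theorem, we may assume that $X_i=\X_{s_i}$ for a smooth polarized family $\X/S$. Replace $S$ by a minimal closed subset containing infinitely many $s_i$, and discard the other points. Then $S$ is a variety in which every infinite subset of $\{s_i\}$ is dense. Shrinking $S$ loses only finitely many $s_i$, so we take $S$ smooth and affine. Every fiber has numerically trivial, hence torsion, canonical class. In particular, no fiber is ruled.

Let $p_i$ be the projector of $H^2(X_i,\Q)$ onto $\NS(X_i)_\Q$ along $T_\Q$. It is orthogonal for every polarization. Thus $\delta!\,p_i$ is an integral Hodge endomorphism of squared norm at most $(\delta!)^2b_2(X_i)$. Apply the pure case of Theorem~\ref{BPS}. After a generically finite base change and passage to a subsequence, the $p_i$ are the values of a flat Hodge endomorphism.

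The image of this endomorphism is a polarized variation of type $(1,1)$, so it has finite monodromy. After a finite \'etale cover, its integral classes form a constant lattice $\Lambda$. This lattice lies in $\NS(\X_s)$ for all $s$, and equals $\NS(X_i)$ at $s_i$.

By the theorem of the fixed part \cite{Del71}, a multiple of each $\lambda\in\Lambda$ is the class of a line bundle on $\X$. So the locus $S_\lambda$ where $\lambda$ is ample is open. Let $S_{\lambda\lambda'}\subset S_\lambda\cap S_{\lambda'}$ be the locus where an automorphism of the fiber takes $\lambda$ to $\lambda'$. It is closed in $S_\lambda\cap S_{\lambda'}$, because isomorphisms of smooth non-ruled polarized varieties specialize \cite{MM64}.

As $\Lambda$ is countable, we can choose $t\in S(\C)$ that lies in every non-empty $S_\lambda$ and in no non-dense $S_{\lambda\lambda'}$. Classes that are ample and lie in different orbits on some $X_i$ are then ample and lie in different orbits on $\X_t$, with the same volumes. So the number of orbits on every $X_i$ is at most the number on $\X_t$. The latter is finite by Theorem~\ref{A}, a contradiction.
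\end{proof}

\subsection{Counterexamples}\label{examples}
We show that the hypotheses cannot be weakened in the obvious ways.

\begin{example}
Numerical equivalence on $Z$ is not enough. Let $X$ be the blow-up of $\mathbb P^2$ at nine very general points, and let $B=Z$ be the anticanonical curve. The group $\Aut(X)$ is trivial. Yet the Weyl group orbit of an ample class consists of infinitely many ample classes with the same volume and the same degree on $Z$ \cite[Section 5.3]{Ser26a}.
\end{example}

\begin{example}
The scheme structure of $Z$ is needed. Let $X$ be a surface of initial conditions of the sixth Painlev\'e equation \cite{Sak01}. Its unique anticanonical divisor $B$ has Kodaira type $I_0^*$, and $Z=B$ as a scheme. Let $B^\perp\subset\Pic(X)$ be the orthogonal complement of the components of $B$. Choose $X$ so that the period map $B^\perp\to\C$ is injective.

An automorphism of $X$ multiplies all periods by one scalar and fixes $K_X\in B^\perp$. It therefore fixes $B^\perp$ pointwise. The components of $B$ and the lattice $B^\perp$ span $K_X^\perp$ over $\Q$, and an isometry that is trivial on $K_X^\perp$ is trivial. So $\Aut(X)$ acts on $\Pic(X)$ through a finite group.

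On the other hand, the affine Weyl group of $B^\perp$ preserves the ample cone \cite{Sak01} and fixes the components of $B$. It produces infinitely many ample classes with the same volume and the same degree on each component. Since $Z_{\rm red}$ is a tree of smooth rational curves, their restrictions to $Z_{\rm red}$ are isomorphic.
\end{example}

\begin{example}
Models must agree near $Z$, and not only on $Z$. Let $B\subset\mathbb P^2$ be a smooth cubic with a flex $o$ as origin. Blow up two distinct points $s,-s\in B$ to obtain a crepant pair $(X_s,B_s)$, whose non-klt subscheme $B_s$ maps isomorphically to $B$. The ample bundle $-K_{X_s}$ has volume $7$ and restricts to $\Os_B(7o)$ for every $s$. However, $\Aut(\mathbb P^2,B)$ is finite and $X_s$ has a unique contraction to $\mathbb P^2$. So there are infinitely many isomorphism classes of pairs $(X_s,B_s)$.
\end{example}

\begin{example}\label{exdelta}
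The bound in Theorem~\ref{Dd} must depend on $\delta$. Let $E$ be an elliptic curve without complex multiplication. Choose a cyclic subgroup of order $n$, where $n$ is a product of $k$ distinct primes. For $a\mid n$, let $E_a$ be the quotient of $E$ by the part of this subgroup of order $a$. The curves $E_a$ are pairwise non-isomorphic.

If $ab=n$, the exact sequence $0\to E\to E_a\times E_b\to E_n\to0$ splits, because $a$ and $b$ are coprime. Thus $E\times E_n$ carries $2^{k-1}$ inequivalent product polarizations of volume $2$.
\end{example}

\begin{remark}
The Corollary applies to every normal projective surface with $K_X\sim_\Q0$. It therefore disagrees with a remark in \cite[Section 5.3]{Ser26a}. That remark asserts without proof, referring to an example mentioned in \cite{Tot10}, that finiteness fails for a certain log canonical surface with $B=0$.

Here is a sketch of an independent check, which is not used above. Suppose $X$ is obtained from a rational surface $Y$ by contracting a smooth anticanonical curve $D$. Then $\Pic(X)$ is the kernel of $\Pic(Y)\to\Pic(D)$. The isometries of $\Pic(X)$ that act trivially on its discriminant group extend to $\Pic(Y)$ and preserve restriction to $D$. By the Torelli theorem for anticanonical pairs, such an isometry comes from an automorphism as soon as it takes one ample class of $X$ to another. Vectors of a given positive square form finitely many orbits under these isometries, in agreement with the Corollary.
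\end{remark}

\end{document}
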